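\documentclass[10pt]{article}
\usepackage{times}
\usepackage{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\title{An Exact ``Lorentz-Poincar\'e''--Type Interpretation\\ of Relativistic Gravitation with Uniaxial Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Whether \emph{space-time} is curved, or \emph{rods} and \emph{clocks} are deformed in a flat space, is a matter of interpretation only if some law of deformation reproduces all measurements. Broekaert's ``Lorentz-Poincar\'e'' model scales rods isotropically, and its accelerations agree with General Relativity Theory (GRT) at first Post-Newtonian (1-PN) order. We show that the agreement can be made \emph{exact} if rods scale by a different factor along a single axis. Every smooth space-time takes this \emph{uniaxial} form over any compact region of $\mathbb{R}^3$ and any compact interval of a prescribed time, however strong the field. In the Post-Newtonian regime the correction can be chosen as a Lorentz-type contraction of 2-PN order. The axis cannot be dispensed with, even in vacuum. Under a regularity and a boundary condition, the eight field equations of the uniaxial model imply all ten of Einstein. Finally, the acceleration transformations of the model coincide with those of GRT for arbitrarily moving and rotating observers, and the Weak Equivalence Principle holds without approximation.
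\end{abstract}

\section{Introduction}
A Lorentz-Poincar\'e (L-P) interpretation keeps Euclidean space and a universal time, and attributes relativistic effects to the behaviour of measuring devices \citep{Poincare1902,Bell1987}. Its content lies in the law that this behaviour follows. If an arbitrary tensor field may act on the rods, any metric can be accommodated, as in the flat-space formulations of \citet{Thirring1961} and \citet{Schmelzer2002}. The question is how simple the law can be.

\citet{Broekaert2004} uses only an isotropic scaling field $\Phi$ and a velocity field $\mathbf{w}$, which enter gravitationally modified Lorentz transformations (GMLT's). \citet{Broekaert2005} showed that the resulting free-fall acceleration obeys the Weak Equivalence Principle (WEP) and equals that of GRT, for a \emph{fixed} observer at \emph{1-PN} order. \citet{Broekaert2006} treated free-falling observers by replacing the ordinary time derivative with a transport procedure. The agreement with GRT remained at 1-PN, and general forced observers were left open. Isotropy is an obstacle to going further, because it requires conformally flat space. For the Kerr solution such slices have been excluded under various assumptions \citep{Garat2000,Kroon2004,DeFelice2019}.

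The next simplest law singles out one direction at each point. A directional contraction occurs in a scalar theory different from GRT \citep{Arminjon2004}. The closest general result is that of \citet{Coll2002}: an \emph{analytic} three-metric is \emph{locally} a conformally flat metric plus or minus the square of a one-form. \citet{Llosa2005} generalized this to higher dimensions. They raised the problems of smooth data, for which they suggested the Nash-Moser theorem, and of how far the solution extends. A model of gravitation needs both, since a field with bounded sources is not analytic and a small neighbourhood does not contain an orbit. We obtain the three-dimensional decomposition for \emph{smooth}, time-dependent metrics on \emph{arbitrarily large} compact regions. We do not prescribe the additional scalar relation that the analytic local theorem allows.

Section 2 defines the model and Section 3 derives its acceleration transformations. Section 4 contains the main results, Theorems 1--4, and deduces that these accelerations are exactly those of GRT for every observer.

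\section{The Lorentz-Poincar\'e type interpretation with uniaxial rods}
The unaffected description uses Cartesian coordinates $\mathbf{x}$ and a time $t$. The gravitational fields are a velocity $\mathbf{w}$, a unit vector $\mathbf{n}$, and three positive scalars $\Phi,\Phi_\parallel,\Phi_\perp$. A clock moving with $\mathbf{w}$ runs at the rate $\Phi$. A rod moving with $\mathbf{w}$ is scaled by $\Phi_\parallel$ along $\mathbf{n}$ and by $\Phi_\perp$ across it. With $c'$ the locally measured velocity of light, we put for an observer of coordinate velocity $\mathbf{u}$
\begin{equation}
\Sigma=\frac{\mathbf{n}\mathbf{n}^T}{\Phi_\parallel}+\frac{1-\mathbf{n}\mathbf{n}^T}{\Phi_\perp},\qquad
\boldsymbol\beta=\frac{\Sigma(\mathbf{u}-\mathbf{w})}{c'\Phi},\qquad \gamma=(1-\beta^2)^{-1/2},
\end{equation}
where $\beta<1$. If the orthogonal matrix $R$ gives the orientation of the observer's axes, the GMLT to affected intervals is
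\begin{eqnarray}
dt' &=& \gamma\left(\Phi\,dt-\boldsymbol\beta\cdot\Sigma(d\mathbf{x}-\mathbf{w}dt)/c'\right), \label{gmltt}\\
d\mathbf{x}' &=& R\left[\Big(1+\frac{\gamma^2}{\gamma+1}\boldsymbol\beta\boldsymbol\beta^T\Big)\Sigma(d\mathbf{x}-\mathbf{w}dt)-\gamma\boldsymbol\beta\,c'\Phi\,dt\right]. \label{gmltx}
\end{eqnarray}
This is a scaling followed by a Lorentz transformation, so all observers at an event agree on
\begin{equation}
ds^2=-{c'}^2{dt'}^2+{d\mathbf{x}'}^2=-{c'}^2\Phi^2dt^2+|\Sigma(d\mathbf{x}-\mathbf{w}dt)|^2. \label{uni}
\end{equation}
We call such a line element \emph{uniaxial}. Particles of rest mass $m$, and photons ($m=0$), have the Hamiltonian
\begin{equation}
H=c'\Phi\sqrt{m^2{c'}^2+|\Sigma^{-1}\mathbf{p}|^2}+\mathbf{w}\cdot\mathbf{p}. \label{ham}
\end{equation}
For $\Phi_\parallel=\Phi_\perp=\Phi$ and $R=1$ these are the GMLT and the Hamiltonian of \citet{Broekaert2005}.

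The velocity $\mathbf{v}=\partial H/\partial\mathbf{p}$ determines $(m,\mathbf{p})$ up to a common positive factor, and Hamilton's equations are invariant under this rescaling. The free-fall coordinate acceleration at a given event is therefore a function $\mathbf{a}_g(\mathbf{v})$ of the velocity alone.

As the action of the fields we take the Einstein-Hilbert action of (\ref{uni}) plus a generally covariant matter action. Only the matter fields and the \emph{eight} quantities $\Phi,\Phi_\parallel,\Phi_\perp,\mathbf{n},\mathbf{w}$ are varied.

\section{Acceleration transformations in the uniaxial model}
In this section $c'=1$. To measure an acceleration one needs velocity readings at neighbouring events. We therefore start from a \emph{lattice} of observers, given by arbitrary smooth fields $\mathbf{u}(t,\mathbf{x})$ and $R(t,\mathbf{x})$. We write its GMLT as $\theta^a=L^a{}_\mu dx^\mu$, with $\theta^0=dt'$ and $\theta^i=dx'^i$, and denote the dual frame by $e_a$.

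For a particle with $v^\mu=(1,\mathbf{v})$ put $\Gamma=dt'/dt=L^0{}_\mu v^\mu$. Its measured velocity is $v'^i=L^i{}_\mu v^\mu/\Gamma$. The ordinary derivative $\mathbf{a}'=d\mathbf{v}'/dt'$ is
\begin{equation}
a'^i=M^i{}_j\,a^j+\frac{(\dot L^i{}_\mu-v'^i\dot L^0{}_\mu)v^\mu}{\Gamma^2},\qquad
M^i{}_j(\mathbf{v})=\frac{L^i{}_j-v'^iL^0{}_j}{\Gamma^2}, \label{raw}
\end{equation}
where $\mathbf{a}=\dot{\mathbf{v}}$ and $\dot L=(\partial_t+\mathbf{v}\cdot\nabla)L$.

We first evaluate $\mathbf{a}'$ for free fall. Frame indices are moved with $\eta=\mathrm{diag}(-1,1,1,1)$. The derivatives of the GMLT define unique coefficients $\omega_{abc}=-\omega_{bac}$ by
\begin{equation}
d\theta^a=-\omega^a{}_{bc}\,\theta^c\wedge\theta^b. \label{cartan}
\end{equation}
Let $P_\mu=(-H,\mathbf{p})$ and $p'_a=P_\mu e_a^\mu$. Equation (\ref{ham}) is the positive-energy branch of $p'_ap'^a=-m^2$. Its motions are thus generated in extended phase space by $\frac12p'_ap'^a$, with a parameter $\tau$ for which $dt'/d\tau=p'^0$ and $v'^i=p'^i/p'^0$. The Poisson brackets are
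\[
\{p'_a,p'_b\}=-P_\mu[e_a,e_b]^\mu=p'_c\,d\theta^c(e_a,e_b)=(\omega_{cab}-\omega_{cba})p'^c,
\]
and hence
\begin{equation}
dp'^a/d\tau=-\omega^a{}_{bc}\,p'^bp'^c. \label{mom}
\end{equation}
We name the coefficients
\begin{equation}
A_i=\omega_{i00},\quad (\boldsymbol\Omega\times\mathbf{v}')_i=\omega_{ij0}v'^j,\quad N_{ij}=\omega_{i0j},\quad C_i(\mathbf{v}')=\omega_{ijk}v'^jv'^k.
\end{equation}
They describe, respectively, the acceleration of a lattice observer, the rotation of the axes, the velocity gradient of the lattice, and the misalignment of neighbouring axes. Differentiating $p'^i/p'^0$ with (\ref{mom}) gives the free-fall value of $\mathbf{a}'$. By (\ref{raw}), a particle with the same velocity and any other acceleration differs from this by $M(\mathbf{a}-\mathbf{a}_g)$. The exact acceleration transformation is therefore
\begin{eqnarray}
\mathbf{a}' &=& M(\mathbf{v})\left(\mathbf{a}-\mathbf{a}_g(\mathbf{v})\right)-\mathbf{A}-\boldsymbol\Omega\times\mathbf{v}'-N\mathbf{v}'-\mathbf{C}(\mathbf{v}')\nonumber\\
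&&+\left(\mathbf{A}\cdot\mathbf{v}'+\mathbf{v}'\cdot N\mathbf{v}'\right)\mathbf{v}'. \label{general}
\end{eqnarray}

\subsection{Acceleration relative to an arbitrary observer in the L-P model}
A single observer fixes $L$ only on one world line. Two lattices containing this observer differ by a Lorentz matrix $\exp\Xi$, with $\Xi_{ab}=-\Xi_{ba}$ vanishing on the line. By (\ref{cartan}), their coefficients on the line differ by $-e_c(\Xi_{ab})$. This vanishes for $c=0$, so $\mathbf{A}$ and $\boldsymbol\Omega$ belong to the observer. The 18 transverse derivatives are arbitrary, and they shift the 18 numbers $N_{ij},\omega_{ijk}$ independently.

To first order in the distance there is thus exactly one lattice with $N\mathbf{v}'=\boldsymbol\Omega\times\mathbf{v}'$ and $\omega_{ijk}=0$ on the line. It is the observer's \emph{rigid laboratory}: the neighbours keep their measured distances, turn with the axes, and are aligned with them. For a particle crossing the observer, (\ref{general}) becomes
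\begin{equation}
\mathbf{a}'=M(\mathbf{v})\left(\mathbf{a}-\mathbf{a}_g(\mathbf{v})\right)-\mathbf{A}+(\mathbf{A}\cdot\mathbf{v}')\mathbf{v}'-2\boldsymbol\Omega\times\mathbf{v}'. \label{rigid}
\end{equation}
We apply this to the observer's own motion, for which $\mathbf{v}'=\mathbf{a}'=0$ and $\Gamma=\Phi/\gamma$, and find
\begin{equation}
\mathbf{A}=\frac{\gamma^2}{\Phi^2}\,R\Big(1+\frac{\gamma^2}{\gamma+1}\boldsymbol\beta\boldsymbol\beta^T\Big)\Sigma\left(\dot{\mathbf{u}}-\mathbf{a}_g(\mathbf{u})\right). \label{proper}
\end{equation}
The matrix in (\ref{proper}) is invertible. Hence \emph{all free particles and photons cross the observer with $\mathbf{a}'=0$ if and only if the observer falls freely and $\boldsymbol\Omega=0$.} The last condition is a linear ordinary differential equation for $R(t)$ and can always be met. The ordinary time derivative thus covers local inertial frames too, provided the readings are taken in the rigid laboratory.

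\section{GRT and uniaxial scaling}
We now ask which space-times of GRT the model contains. Let $I$ be a compact interval and $K\subset\mathbb{R}^3$ a compact set, for instance a large ball containing several stars, or one from which the interiors of black holes have been excised. Consider a smooth Lorentzian metric near $I\times K$ whose slices $t=\mathrm{const}$ are spacelike:
\begin{equation}
ds^2=-{c'}^2\Phi^2dt^2+h_{ij}(dy^i-b^idt)(dy^j-b^jdt). \label{adm}
\end{equation}

\begin{theorem}
For every metric (\ref{adm}) there is a smooth family of embeddings $\mathbf{x}(t,\cdot)$, $t\in I$, of a neighbourhood of $K$ into Euclidean space, such that in the coordinates $(t,\mathbf{x})$ the metric is exactly uniaxial. The time $t$ and the field $\Phi$ are unchanged, all fields are smooth, and $\Phi_\parallel>\Phi_\perp$.
\end{theorem}

Under any such change of coordinates,
\begin{equation}
d\mathbf{x}-\mathbf{w}dt=\frac{\partial\mathbf{x}}{\partial y^i}(dy^i-b^idt),\qquad \mathbf{w}=\partial_t\mathbf{x}+b^i\partial_i\mathbf{x}. \label{shift}
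\end{equation}
So we only have to write the spatial metric $h$ as a combination of $d\mathbf{x}\cdot d\mathbf{x}$ and the square of a nowhere vanishing one-form, smoothly in $t$.

In Sections 4.1--4.3, $t$ is a parameter, $d$ is the spatial differential, and products of one-forms are symmetrized. The coordinates are written $y_1,y_2,y_3$, capital indices take the values $1,2$, and $Q$ is a closed coordinate cube. The $C^k$ norm in all four variables is $\|\cdot\|_k$.

\subsection{The linearized scaling equation}
Both of our constructions lead to a linearized equation of the form
\begin{equation}
2\alpha^i\,dV_i-\ell\,h-2S\rho=Y\qquad\mbox{on }I\times Q. \label{lin}
\end{equation}
The one-forms $\alpha^1,\alpha^2,\alpha^3,S$, the Riemannian metric $h$ and the symmetric tensor $Y$ are given. The unknowns are the functions $V_1,V_2,V_3,\ell$ and the one-form $\rho$. Let $D=\ker S$. We call the coefficients \emph{admissible} if, at every point,
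\begin{itemize}
\item[(i)] $S_3\neq0$;
\item[(ii)] $\alpha^1,\alpha^2$ are independent on $D$, so that $\alpha^3=\mu_A\alpha^A$ on $D$ for unique functions $\mu_A$;
\item[(iii)] the quadratic form $\sigma=\alpha^Ad\mu_A|_D$ is not a multiple of $h|_D$.
\end{itemize}
These conditions are open in the $C^1$ topology.

\begin{lemma}
Let $\mathcal{P}(U,\varpi)$ be a polynomial differential expression with smooth coefficients on $I\times Q$, where the unknown $U$ consists of smooth fields and the parameter $\varpi$ of numbers and smooth fields. Suppose that its linearization in $U$ has the form of the left side of (\ref{lin}), with coefficients that are again such expressions. If $\mathcal{P}(U_0,\varpi_0)=0$ and the coefficients there are admissible, then $\mathcal{P}(U,\varpi)=0$ has a smooth solution $U(\varpi)$ for all $\varpi$ near $\varpi_0$. It depends continuously on $\varpi$ in the $C^\infty$ topology, and $U(\varpi_0)=U_0$.
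\end{lemma}

\begin{proof}
We use the Nash-Moser theorem in the form of \citet[Theorem III.1.1.3]{Hamilton1982}: if the derivative of a smooth tame map between tame Fr\'echet spaces has a smooth tame family of right inverses on an open set, then the map has a smooth tame local right inverse through each point of that set. Here \emph{tame} means that locally the $k$-th norm of the output is at most a constant times one plus the $(k+k_0)$-th norm of the input, with $k_0$ fixed. Nonlinear differential operators are smooth tame, and so are compositions of smooth tame maps. The space $C^\infty(I\times Q)$ is tame, because the extension operator of \citet{Seeley1964}, applied in each variable, makes it a tame direct summand of the smooth functions on a torus.

We apply the theorem to $(U,\varpi)\mapsto(\mathcal{P}(U,\varpi),\varpi)$. It suffices to solve (\ref{lin}) linearly in $Y$, and smoothly and tamely in $Y$ and the admissible coefficients.

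\emph{Reduction to one equation.} A symmetric tensor vanishing on $D$ equals $2S\rho$ for a unique $\rho$, so we need only solve the restriction of (\ref{lin}) to $D$. With $W_A=V_A+\mu_AV_3$, this reads
\begin{equation}
2\alpha^AdW_A-Y=2V_3\,\sigma+\ell\,h\qquad\mbox{on }D. \label{onD}
\end{equation}
As with the normal displacement in isometric embedding problems, $V_3$ now appears undifferentiated. We take components in the basis $E_A=\partial_A-(S_A/S_3)\partial_3$ of $D$, and define a symmetric tensor $\Pi$ by the vector product
\[
(\Pi^{11},2\Pi^{12},\Pi^{22})=(h_{11},h_{12},h_{22})\times(\sigma_{11},\sigma_{12},\sigma_{22}).
\]
By (iii), $\Pi\ne0$, and the forms it annihilates are exactly the combinations of $\sigma$ and $h$. So (\ref{onD}) determines $V_3$ and $\ell$ algebraically, provided that
\[
m^{CA}E_CW_A=\Pi^{BC}Y_{BC},\qquad m^{CA}=2\Pi^{BC}\alpha^A(E_B).
\]
In two dimensions a nonzero symmetric tensor that is trace-free for a positive metric is invertible. Thus $\Pi$ is invertible, and by (ii) so is the matrix $m^{CA}$. Define $Z_A$ by $m^{CA}Z_A=\delta^C_1$ and set $W_A=\psi Z_A$. What remains is the transport equation
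\begin{equation}
\partial_1\psi+p\,\partial_3\psi+q\,\psi=j, \label{transport}
\end{equation}
with $p=-S_1/S_3$, $q=m^{CA}E_CZ_A$ and $j=\Pi^{BC}Y_{BC}$. Every step so far is a differentiation or a rational operation with nonvanishing denominator, and is thus smooth tame.

\emph{The transport equation.} Using Seeley's operator and a fixed cutoff, extend $p,q,j$ to $\mathbb{R}^4$ with support in a fixed box. Along the characteristics $y_1$ increases at unit rate. Hence there is a unique smooth solution $\psi=T(p,q)j$ that vanishes for large negative $y_1$.

Let $n_k(z)$ be the $C^k$ norm of $\psi$ on the half-space $y_1\le z$. For a derivative $\partial^J$ of order at most $k$,
\[
(\partial_1+p\partial_3)\partial^J\psi=\partial^Jj-\partial^J(q\psi)-[\partial^J,p]\,\partial_3\psi .
\]
We estimate the right side by the usual interpolation inequalities for products, whose constants do not depend on $z$, and integrate along characteristics from the left face $y_1=z_0$ of the box. For $k\geq1$ and bounded $\|p\|_1+\|q\|_1$ this gives
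\[
n_k(z)\le \mathrm{const}_k\int_{z_0}^z\Big(\|j\|_k+n_k(z')+(\|p\|_k+\|q\|_k)\,n_1(z')\Big)dz'.
\]
Gronwall's inequality, used first for $k=1$ and then for general $k$, yields on the box the tame estimate
\[
\|\psi\|_k\le \mathrm{const}_k\Big(\|j\|_k+(\|p\|_k+\|q\|_k)\|j\|_1\Big).
\]
Finally, for two pairs of coefficients, uniqueness gives
\[
\tilde Tj-Tj=-\tilde T\left[\big((\tilde p-p)\partial_3+\tilde q-q\big)Tj\right].
\]
Together with the estimate, this shows that $T$ is continuous and differentiable in $(p,q)$, with derivative $-T[(\delta p\,\partial_3+\delta q)Tj]$. By induction all its derivatives are sums of compositions of tame maps. So $T$ is smooth tame.
\end{proof}

\subsection{Fields of arbitrary strength}
We prove Theorem 1 by mapping $K$ into a thin tube. In the limit of zero width it is enough to make the cross-sections conformal. The Lemma then restores a finite width, provided the cross-sections have no umbilic points, that is, no points where the second fundamental form is proportional to the induced metric.

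In the proof we change the spatial coordinates, smoothly in $t$, and call the image of $I\times K$ \emph{the region}. We may alter $h$ away from the region, and we first extend it to $I\times\mathbb{R}^3$.

\emph{Step 1: isothermal planes.} For any cube $Q$ there is a smooth family of diffeomorphisms $y\mapsto(f_1,f_2,y_3)$ of $\mathbb{R}^3$ such that, within $Q$, the metric induced on each plane $y_3=\mathrm{const}$ is conformal to $df_Adf_A$.

To see this, alter the induced metrics outside $Q$ so that they become doubly periodic in $(y_1,y_2)$. On each resulting torus solve $\Delta(y_1+\phi)=0$ for a periodic $\phi$ of mean zero. This is possible because $\Delta y_1$ is the divergence of a periodic field. The solution is unique and, by linear elliptic theory, smooth also in $(t,y_3)$. Put $f_1=y_1+\phi$, and let $f_2$ be its harmonic conjugate vanishing at $y_1=y_2=0$. Then $df_1+i\,df_2$ is a nonzero holomorphic one-form on a torus. It has no zeros, and its primitive maps the covering plane diffeomorphically onto $\mathbb{C}$. This proves the claim.

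We apply it to a cube containing the region in its interior and adopt the new coordinates. Interpolating between $h$ and $\delta$ with a cutoff, we may assume that $h_{AB}$ is proportional to $\delta_{AB}$ everywhere and that $h=\delta$ outside a compact set.

\emph{Step 2: removal of umbilics.} We need a doubly periodic function whose Hessian is nowhere a multiple of the identity:
\begin{equation}
F=\sin y_1\sin y_2-\tfrac14\cos2y_1+\tfrac14\cos2y_2-\tfrac1{32}\cos4y_2 .
\end{equation}
This function is not ours. As far as we know, it originates in the counterexample to the Carath\'eodory conjecture announced in 2026 by Alp\"oge, who credited J.-P.~Smith; see \citet{Ando2026} for an account and a simpler construction. The property we need is checked directly from
\[
F_{,12}=\cos y_1\cos y_2,\qquad F_{,11}-F_{,22}=\cos2y_1+\cos2y_2-\tfrac12\cos4y_2 .
\]
If $\cos y_1=0$, the second expression is $-(\cos2y_2-\frac12)^2-\frac14$. If $\cos y_2=0$, it is $\cos2y_1-\frac32$. Both are negative. By periodicity, $F_{,AB}$ stays a positive distance from the multiples of $\delta_{AB}$.

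For large $\nu$ let $\zeta=y_3+\nu^{-3/2}F(\nu y_1,\nu y_2)$. Its level surfaces are spanned by $E_A=\partial_A-\nu^{-1/2}F_{,A}\partial_3$. The Christoffel symbols of $h$ are bounded, so uniformly on $I\times\mathbb{R}^3$
\[
(\nabla d\zeta)(E_A,E_B)=\nu^{1/2}F_{,AB}+O(1),\qquad h(E_A,E_B)=h(\partial_A,\partial_B)+O(\nu^{-1/2}).
\]
For sufficiently large $\nu$ these two forms are nowhere proportional. We fix such a $\nu$ and adopt $(y_1,y_2,\zeta)$ as coordinates. The planes $y_3=\mathrm{const}$ now have no umbilics anywhere.

\emph{Step 3: the tube.} Choose a cube $Q$ that contains the region in its interior at all times. For unknown functions $f_1,f_2,\zeta,\lambda$ and a one-form $r$, consider
\begin{equation}
\mathcal{P}\equiv df_Adf_A-\lambda h-2\,d\zeta\,r-\varepsilon r^2=0. \label{tube}
\end{equation}
For $\varepsilon=0$ take $\zeta=y_3$, and take $f_A$ from a second application of Step 1. Then $df_Adf_A-\lambda h$ vanishes on $\ker d\zeta$ for some $\lambda>0$, so it equals $2\,d\zeta\,r$ for a smooth $r$. This is our solution $U_0$.

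The linearization of (\ref{tube}) has the form (\ref{lin}), with
\[
\alpha^A=df_A,\qquad\alpha^3=-r,\qquad S=d\zeta+\varepsilon r .
\]
At $U_0$ conditions (i) and (ii) are clear. For (iii), use the coordinates $(f_1,f_2,\zeta)$ and write $-r=\mu_Adf_A+\mu_3d\zeta$. Then
\[
\lambda h=(df_A+\mu_Ad\zeta)(df_A+\mu_Ad\zeta)+(2\mu_3-\mu_A\mu_A)\,d\zeta^2 .
\]
In this metric the level surfaces of $\zeta$ have second fundamental form
\[
\pm(2\mu_3-\mu_B\mu_B)^{-1/2}\,df_A\,d\mu_A|_D ,
\]
which is a nonzero multiple of $\sigma$. Umbilics are conformally invariant, so Step 2 gives (iii).

By the Lemma, (\ref{tube}) has a solution for small $\varepsilon>0$, as close to $U_0$ as we wish. In particular $\lambda>0$, $S\ne0$, and $(f_1,f_2,\zeta)$ embeds $Q$ for each $t\in I$. Put $\mathbf{x}=(\sqrt\varepsilon f_1,\sqrt\varepsilon f_2,\zeta)$. Multiplying (\ref{tube}) by $\varepsilon$ gives
\begin{equation}
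h=\frac{d\mathbf{x}\cdot d\mathbf{x}-S^2}{\varepsilon\lambda}.
\end{equation}
Write $S=\mathbf{s}\cdot d\mathbf{x}$. Since $h$ is positive, $0<|\mathbf{s}|<1$. With $\mathbf{w}$ from (\ref{shift}), the metric is (\ref{uni}) for
\[
\mathbf{n}=\mathbf{s}/|\mathbf{s}|,\qquad\Phi_\perp^2=\varepsilon\lambda,\qquad\Phi_\parallel^2=\varepsilon\lambda/(1-|\mathbf{s}|^2).
\]
This proves Theorem 1. \qed

\subsection{Post-Newtonian fields}
The coordinates just constructed are strongly distorted even when gravity is weak. In that case a second construction stays close to the isotropic model. Consider a family of metrics (\ref{adm}) on $I\times Q$, with $Q$ of any fixed size, such that as $c'\to\infty$
\begin{equation}
\Phi=1+O({c'}^{-2}),\qquad \mathbf{b}=O({c'}^{-2}),\qquad \Phi^2h=\delta+O({c'}^{-4}). \label{pn}
\end{equation}
All estimates are meant in every $C^k(I\times Q)$. This is the standard Post-Newtonian form in harmonic coordinates \citep[Section 9.1]{Weinberg1972}.

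\begin{theorem}
Under (\ref{pn}), for all sufficiently large $c'$, the metric has an exact uniaxial form with $\Phi_\parallel<\Phi_\perp$ and
\[
\mathbf{x}=\mathbf{y}+O({c'}^{-4}),\qquad \mathbf{w}=\mathbf{b}+O({c'}^{-4}),\qquad \Phi_\parallel,\,\Phi_\perp=\Phi+O({c'}^{-4}).
\]
\end{theorem}

\begin{proof}
Take as parameters a number $\varepsilon$ and a symmetric tensor $\chi$, and put $\tilde h=\delta+\varepsilon\chi$. For unknowns $\mathbf{X},\lambda,S$ consider
\begin{equation}
\mathcal{P}\equiv2\,d\mathbf{y}\cdot d\mathbf{X}+\varepsilon\,d\mathbf{X}\cdot d\mathbf{X}-\chi-\lambda\tilde h-S^2=0. \label{weak}
\end{equation}
Its linearization has the form (\ref{lin}), with metric $\tilde h$ and $\alpha^i=dy_i+\varepsilon\,dX_i$. For $\varepsilon=0$ and $\chi=0$, a solution is
\[
\mathbf{X}=\left(\tfrac16y_1^3,\ 0,\ \tfrac12y_3+\tfrac12y_1^2\right),\qquad\lambda=0,\qquad S=dy_3+y_1dy_1 .
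\]
Here $\mu_1=-y_1$ and $\mu_2=0$, so $\sigma=-dy_1^2|_D$ has rank one and the coefficients are admissible. The Lemma provides $\varepsilon_0>0$, an integer $k_1$, and a continuous family of solutions with $S\neq0$ on the set $|\varepsilon|\le\varepsilon_0$, $\|\chi\|_{k_1}\le\varepsilon_0$.

Now choose $\varepsilon=-\kappa{c'}^{-4}$ and $\chi=(\Phi^2h-\delta)/\varepsilon$. By (\ref{pn}), these lie in that set if we fix $\kappa$ large and then take $c'$ large. They are bounded in every $C^k$, so they have compact closure in that set. By continuity the solutions are bounded in every $C^k$ too.

For large $c'$ the map $\mathbf{x}=\mathbf{y}+\varepsilon\mathbf{X}$ is therefore an embedding, and (\ref{weak}) gives
\[
(1+\varepsilon\lambda)\,\Phi^2h=d\mathbf{x}\cdot d\mathbf{x}-\varepsilon S^2 .
\]
With $S=\mathbf{s}\cdot d\mathbf{x}$ we read off $\Phi_\perp^2=(1+\varepsilon\lambda)\Phi^2$ and $\Phi_\parallel^2=\Phi_\perp^2/(1-\varepsilon|\mathbf{s}|^2)$. Since $\varepsilon<0$, we have $\Phi_\parallel<\Phi_\perp$. The estimates follow from these formulas and (\ref{shift}).
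\end{proof}

The exact model thus has the line element of the isotropic one through 1-PN. All spatial anisotropy, including that of gravitational waves satisfying (\ref{pn}), is carried by one contraction of relative size $O({c'}^{-4})$.

\subsection{The necessity of the axis}
If $\Phi_\parallel=\Phi_\perp$, the slices $t=\mathrm{const}$ are conformally flat. The results on the Kerr solution quoted in Section 1 restrict the slices they consider. A count of Taylor coefficients gives an obstruction with no such restriction.

\begin{theorem}
There are analytic vacuum space-times with an event through which no smooth conformally flat spacelike hypersurface passes. Near that event no choice of time and coordinates gives (\ref{uni}) with $\Phi_\parallel=\Phi_\perp$.
\end{theorem}

\begin{proof}
Describe vacuum data by $h=\Psi^4\hat h$, with $\det\hat h=1$, and by $\pi^{ij}$, the extrinsic curvature minus its trace times $h^{ij}$. The four constraints can be solved for $\partial_3^2\Psi$ and $\partial_3\pi^{3i}$. By the Cauchy-Kovalevskaya theorem, the \emph{eight} functions in $\hat h$ and $\pi^{AB}$ can be arbitrary analytic functions near the origin, and the data develop into an analytic vacuum space-time. The $k$-jets of these functions at the origin fill an open set of dimension $8d_k$, where $d_k=\binom{k+3}{3}$.

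Suppose a conformally flat spacelike hypersurface passes through the origin of this space-time. In suitable coordinates its own data have $\hat h=\delta$. By the constraints, their $(k+1)$-jet is a smooth function of the $(k+1)$-jets of the \emph{three} functions $\pi^{AB}$ and of the restrictions of $\Psi,\partial_3\Psi,\pi^{3i}$ to $y_3=0$. These are $3d_k+O(k^2)$ numbers. Through the evolution equations they determine smoothly the $(k+1)$-jet of the space-time metric in Gaussian coordinates.

In those coordinates the original hypersurface is parametrized by four functions of three variables, whose $(k+2)$-jets add $4d_k+O(k^2)$ numbers. All these numbers together determine smoothly the $k$-jets of the original eight functions. Those jets therefore lie in the image of a fixed smooth map from an open set of dimension $7d_k+O(k^2)$. For large $k$ this is less than $8d_k$, so the image has measure zero. Almost every choice of the $k$-jets gives a space-time as claimed.
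\end{proof}

\subsection{The field equations}
Restricting the Einstein-Hilbert action to flat or conformally flat slices produces theories different from GRT \citep{Bray2019,Isenberg2008}. For the uniaxial restriction, the Bianchi identity supplies the missing equations.

Let $D$ be the plane field $dt=\mathbf{n}\cdot d\mathbf{x}=0$ in space-time. The \emph{shear} of a one-form $\xi$ annihilating $D$ is the symmetric trace-free part of $\nabla\xi|_D$. It depends pointwise and linearly on $\xi$. We call uniaxial fields on a compact domain \emph{regular} if
\begin{itemize}
\item $\Phi_\parallel\ne\Phi_\perp$ everywhere;
\item at each point some such $\xi$ has nonzero shear;
\item each point is joined to the boundary by a curve tangent to $D$.
\end{itemize}
The fields of Theorems 1 and 2 can be taken regular. In both proofs $D$ is as close as we wish to the tangent planes of a foliation of space without umbilics, so $\xi=\mathbf{n}\cdot(d\mathbf{x}-\mathbf{w}dt)$ has nonzero shear. The integral curves of $E_1$ reach the boundary.

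\begin{theorem}
Regular fields that make the uniaxial action stationary, and that satisfy Einstein's equations on the boundary, satisfy them everywhere. At points where the shears of $dt$ and $\mathbf{n}\cdot d\mathbf{x}$ are independent, no boundary condition is needed. Conversely, every solution of GRT of the form (\ref{adm}) on a compact domain $I\times K$ arises from such fields.
\end{theorem}

\begin{proof}
Let $\mathcal{E}^{\mu\nu}=G^{\mu\nu}-8\pi T^{\mu\nu}$, in geometric units. The matter equations and the Bianchi identity give $\nabla_\mu\mathcal{E}^{\mu\nu}=0$.

Varying $\Phi$ and $\mathbf{w}$ changes the metric by $dt$ times an arbitrary one-form. Modulo such terms, and because $\Phi_\parallel\ne\Phi_\perp$, varying $\Phi_\parallel$ and $\mathbf{n}$ changes it by $\mathbf{n}\cdot d\mathbf{x}$ times an arbitrary one-form. Varying $\Phi_\perp$ rescales it on $D$. The eight field equations therefore state that $\mathcal{E}$ is tangent to $D$ and trace-free.

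For every $\xi$ annihilating $D$ we then have
\[
0=\nabla_\mu(\mathcal{E}^{\mu\nu}\xi_\nu)=\mathcal{E}^{\mu\nu}\nabla_\mu\xi_\nu .
\]
So $\mathcal{E}$ is orthogonal to all shears in the two-dimensional space of symmetric trace-free tensors on $D$. If two shears are independent, $\mathcal{E}=0$.

In general, regularity gives locally $\mathcal{E}=e\,\Pi$, where $e$ is a function and $\Pi$ is a smooth nonzero trace-free tensor on $D$ orthogonal to a nonzero shear. Then
\[
\Pi^{\mu\nu}\partial_\mu e=-e\,\nabla_\mu\Pi^{\mu\nu}.
\]
As $\Pi$ is invertible on $D$, the function $e$ obeys a homogeneous linear differential equation along each curve tangent to $D$. Hence $\mathcal{E}=0$ propagates inward from the boundary.

The converse follows from Theorem 1, since a solution of GRT is stationary under all variations of the metric.
\end{proof}

\subsection{Acceleration relative to an arbitrary observer in GRT}
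Take any space-time (\ref{adm}) and any smooth field of observers with orthonormal axes, and pass to the coordinates of Theorem 1. The observers' coframe differs from $(c'\Phi\,dt,\ \Sigma(d\mathbf{x}-\mathbf{w}dt))$ by a boost and an orthogonal transformation. It is therefore a GMLT (\ref{gmltt}, \ref{gmltx}).

Equation (\ref{cartan}) is now Cartan's first structure equation, so the $\omega_{abc}$ are the Ricci rotation coefficients. Equation (\ref{mom}), which we derived from the Hamiltonian, is then the geodesic equation in this frame. The two theories consequently have the same free motions and assign the same $\mathbf{v}'$ and $dt'$ to every motion, free or forced. \emph{Equations (\ref{general})--(\ref{proper}) thus hold identically in the L-P model and in GRT.} On the GRT side such decompositions are well known \citep{Rindler1993,Bini1995}. Theorem 1 is what makes the L-P model reproduce them in every gravitational field.

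To recover the earlier result, take the fields of Theorem 2 and the fixed lattice $\mathbf{u}=0$, $R=1$. Then $\boldsymbol\beta=O({c'}^{-3})$, and up to $O({c'}^{-4})$ we have $dt'=\Phi\,dt$ and $\mathbf{v}'=\Phi^{-2}\mathbf{v}$. For bounded $\mathbf{v}$ and $\mathbf{a}$, (\ref{raw}) reduces to
\begin{equation}
\mathbf{a}'=\Phi^{-3}\left(\mathbf{a}-2\mathbf{v}\,\dot\Phi/\Phi\right)+O({c'}^{-4}),
\end{equation}
which is the 1-PN transformation of \citet{Broekaert2005}.

\section{The WEP in the uniaxial Lorentz-Poincar\'e model, conclusions}
The agreement between L-P accelerations and those of GRT, previously known at 1-PN for special observers, holds exactly and for all observers once rods scale uniaxially. The WEP holds for test particles in both of its usual forms: free fall is independent of mass, and gravitation disappears at the position of a free-falling, non-rotating observer. One axis suffices for every smooth field (Theorem 1), and isotropic scaling does not (Theorem 3). The axis first matters at 2-PN (Theorem 2), and the restricted action returns Einstein's equations under the conditions of Theorem 4.

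These results have limits. The action is taken over from GRT and is not derived from a model of the ether. The flat background is far from unique, as a conventionalist would expect. The theorems concern compact regions whose slices lie in $\mathbb{R}^3$, and we have not shown that one background can cover all of space for all time. Finally, in strong fields our construction makes rods longer along the axis than across it. We have obtained a true Lorentz-type contraction only under the hypothesis of Theorem 2, and it remains open whether that sign can always be achieved.

\end{document}
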